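\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\X{{\mathfrak X}}
\def\cK{{\mathcal K}}
\def\cI{{\mathcal I}}
\def\cD{{\mathcal D}}
\def\bB{{\mathbb B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Homological Poisson reduction by minimal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carvalho proved that the Poisson reduction of Cattaneo--Zambon, defined by a $\g$-action on $(M,\pi)$ and an equivariant map $J:M\to\h^*$, is modelled by a homotopy Poisson structure on $C^\infty(M)\otimes\bigwedge\g^*\otimes\bigwedge\h$. We give a short proof that involves no obstruction theory. All the brackets are Taylor coefficients of one explicit Poisson bivector near the zero section of $J^{-1}(0)\times\g^*$. A change of variables and a cutoff function carry them over to $M$.
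\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The BFV formalism describes a reduced phase space as the degree zero cohomology of an algebra of functions, ghosts and antighosts. For hamiltonian actions and for first class constraints, Kostant--Sternberg \cite{KS} and Stasheff \cite{Stasheff} showed that this algebra is a differential graded Poisson algebra. More general reduction procedures call for brackets that satisfy the Jacobi identity only up to homotopy.

We consider the procedure of Cattaneo--Zambon \cite{CZ}. Its input is a Poisson manifold $(M,\pi)$, a Lie algebra action $\psi:\g\to\X(M)$, a $\g$-module $\h$ and an equivariant map $J:M\to\h^*$. Write $C\coloneqq J^{-1}(0)$, and let $\cD$ be the span of the vector fields $\psi(u)$ along $C$. One calls $(\psi,J)$
\begin{itemize}
\item \emph{regular}, when $J$ is a submersion along $C$ and the action on $C$ comes from a free and proper action of a connected Lie group $G$;
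\item \emph{compatible} with $\pi$, when $\pi^\sharp(\operatorname{Ann}TC)\subset\cD$ and the functions with $\g$-invariant restriction to $C$ form a Poisson subalgebra of $C^\infty(M)$.
\end{itemize}
Under these two conditions $C_{red}\coloneqq C/G$ has a reduced Poisson structure $\pi_{red}$. The purpose of this note is to give a simpler proof of the main result of \cite{Carvalho}.

\begin{theorem}[Carvalho]\label{main}
Suppose that $(\psi,J)$ is regular and compatible with $\pi$. Then
$$\cK\coloneqq C^\infty(M)\otimes\textstyle\bigwedge^\bullet\g^*\otimes\bigwedge^\bullet\h,$$
with $\g^*$ in degree $1$ and $\h$ in degree $-1$, carries a homotopy Poisson structure $(\partial,\{\cdot,\cdot\}_2,\{\cdot,\cdot,\cdot\}_3,\dots)$ in which $\partial$ is the BRST differential. Restriction to $C$ induces an isomorphism of Poisson algebras
$$\big(H^0_\partial(\cK),\{\cdot,\cdot\}_2\big)\cong\big(C^\infty(C_{red}),\{\cdot,\cdot\}_{\pi_{red}}\big).$$
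\end{theorem}

The proof in \cite{Carvalho} takes place in the algebra of multiderivations of $\cK$. So does the shortest argument known to us, sketched earlier by Lyakhovich--Sharapov \cite[\S3]{LS} for more general gauge systems. Both rest on the acyclicity of a Koszul complex of multivector fields, with odd and even antighosts. They use it to solve an infinite sequence of equations for the brackets, and a separate induction then computes $H^0$.

Our proof needs neither that complex nor those inductions. It has three steps.
\begin{enumerate}
\item A connection on $C\to C_{red}$ turns $\pi_{red}$ into an ordinary Poisson structure near the zero section of $C\times\g^*$. Its derived brackets make $\cK_C\coloneqq C^\infty(C)\otimes\bigwedge^\bullet\g^*$ a homotopy Poisson algebra.
\item Near $C$, the complex $\cK$ is the product of $\cK_C$ with the Koszul complex of a ball. This comes from inverting one Euler operator, which also computes the cohomology.
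\item In the product, the functions on the ball are closed and central. We may therefore rescale the brackets by a bump function on the ball and extend them by zero.
\end{enumerate}
As a by-product, the higher brackets are given by a geometric series in the curvature, and they vanish for a flat connection.

The first step is known, and we include a full proof only to keep the argument self-contained. The bivector is a Poisson version of minimal coupling \cite{Sternberg} and of Gotay's coisotropic embedding \cite{Gotay}. The resulting brackets are due to Oh--Park \cite{OP} for presymplectic manifolds and to Cattaneo--Zambon \cite[\S8]{CZemb}, building on \cite{CF}, for Dirac manifolds; see \cite{AM} for a recent extension. The second step starts from the usual Koszul homotopy in a tubular neighborhood, as in \cite{BHW}. The idea of obtaining a splitting from an Euler-like vector field is borrowed from \cite{BLM}, and related normal forms for differential graded manifolds appear in \cite{KLS}. Our contribution is the reduction of Theorem \ref{main} to the first step by means of the other two.

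We fix notation in \S\ref{sec:data} and carry out the three steps in \S\ref{sec:level}, \S\ref{sec:split} and \S\ref{sec:proof}. The last two subsections are not needed for Theorem \ref{main}. In \S\ref{sec:formula} we write down the brackets, and in \S\ref{sec:compare} we show how to normalize the binary bracket as in \cite{Carvalho}, so that its leading term is $\pi$.

\section{Reduction data and homotopy Poisson algebras}\label{sec:data}

This section collects the definitions and the two general facts about brackets that we quote. Repeated indices are summed. For a bivector $\Lambda$ we write $\Lambda^\sharp\alpha=\Lambda(\alpha,\cdot)$.

\subsection{The reduced Poisson structure}
Let $q:C\to C_{red}$ be the quotient map. The reduced bracket of \cite{CZ} is defined by
\begin{equation}\label{red}
q^*\{f,g\}_{\pi_{red}}=\{\tilde f,\tilde g\}_\pi|_C,
\end{equation}
where $\tilde f,\tilde g\in C^\infty(M)$ extend $q^*f,q^*g$. The first compatibility condition makes the right-hand side independent of the extensions, and the second makes it invariant. The Jacobi identity is inherited from $\pi$, since $\{\tilde f,\tilde g\}_\pi$ is itself an extension of $q^*\{f,g\}_{\pi_{red}}$. The proof of Theorem \ref{main} makes no other use of $\pi$.

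\subsection{The BRST complex}
Choose a basis $u_i$ of $\g$, with dual basis $c^i$ (the \emph{ghosts}), and a basis $b_\mu$ of $\h$ (the \emph{antighosts}). Put $\psi_i\coloneqq\psi(u_i)$ and $J_\mu\coloneqq\langle J,b_\mu\rangle$. The \emph{ghost number} of a monomial in $\cK$ is its number of factors $c^i$. It is at most $\dim\g$, so any operator that raises it is nilpotent.

The BRST differential is the derivation
$$\partial\coloneqq\delta+\gamma,\qquad \delta\coloneqq J_\mu\frac{\partial}{\partial b_\mu},$$
where $\gamma$ is the Chevalley--Eilenberg differential of the $\g$-module $C^\infty(M)\otimes\bigwedge^\bullet\h$. Equivariance of $J$ gives $\partial^2=0$. Note that $\gamma$ raises the ghost number by one.

Let $\partial_C$ be the Chevalley--Eilenberg differential of $\cK_C=C^\infty(C)\otimes\bigwedge^\bullet\g^*$. On functions $\partial_Cf=\psi_i(f)c^i$, and $G$ is connected, so
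\begin{equation}\label{H0}
H^0(\cK_C)=q^*C^\infty(C_{red}).
\end{equation}
Restricting to $C$ and setting $b_\mu=0$ defines a surjective morphism of differential graded algebras
$$r:\cK\longrightarrow\cK_C.$$
We denote its kernel by $\cI$. When $M$ is replaced by an open subset $U$, we write $\cK_U$ and $\cI_U$.

\subsection{Brackets}\label{sec:facts}
A \emph{homotopy Poisson structure} on a graded commutative algebra is an $L_\infty$-structure $(\ell_k)_{k\geq1}$, with $\ell_k$ of degree $2-k$, such that each $\ell_k$ is a derivation in each argument. Recall that the $n$-th $L_\infty$-relation is the vanishing of a signed sum of terms
\begin{equation}\label{Linf}
\ell_j(\ell_k(\cdots),\cdots),\qquad j+k=n+1.
\end{equation}

The first fact we quote is Voronov's theorem on higher derived brackets \cite{Voronov}, which is used in \cite{Carvalho} as well. We need it only for the Schouten bracket of an ordinary manifold $Y$, normalized by $[X,f]=X(f)$ for vector fields and $[\Lambda,f]=-\Lambda^\sharp df$ for bivectors.

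\begin{itemize}
\item[(V)] Let $P$ be a degree-preserving projection of $\X^\bullet(Y)$ onto a subspace $A$. Suppose that $[A,A]=0$ and that $\ker P$ is closed under the bracket. If $\Lambda$ is a Poisson bivector with $P\Lambda=0$, then the operations
$$\ell_k(a_1,\dots,a_k)\coloneqq-(-1)^{\sum_s(k-s)|a_s|}\,P[\dots[[\Lambda,a_1],a_2],\dots,a_k]$$
form an $L_\infty$-structure on $A$.
\end{itemize}

The second is Courant's form of the Jacobi identity \cite{Courant}.

\begin{itemize}
\item[(C)] A bivector on $Y$ is Poisson if and only if the sections of its graph in $TY\oplus T^*Y$ are closed under the bracket
$$[\![X+\xi,X'+\xi']\!]=[X,X']+\mathcal L_X\xi'-\iota_{X'}d\xi.$$
By the Leibniz rule and isotropy of the graph, it suffices to check this on a family of sections that spans the graph at each point.
\end{itemize}

\section{The homotopy structure on the level set}\label{sec:level}

Here we couple $\pi_{red}$ to a connection and read off brackets on $\cK_C$.

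\subsection{Minimal coupling}
Choose a connection on $q:C\to C_{red}$, given by $1$-forms $\theta^i$ with $\theta^i(\psi_j)=\delta^i_j$. Let $\pi_h\in\X^2(C)$ be the horizontal lift of $\pi_{red}$. On $C\times\g^*$ we have the linear coordinates $p_i$, the projection $\rho$ to $C_{red}$, and the closed $2$-form $\omega\coloneqq d(p_i\theta^i)$. Define
\begin{equation}\label{L}
L\coloneqq\{X+\iota_X\omega+\rho^*\alpha\ :\ \rho_*X=\pi_{red}^\sharp\alpha\}\subset(T\oplus T^*)(C\times\g^*).
\end{equation}

\begin{lemma}\label{coupling}
Over a neighborhood $Y$ of $C\times\{0\}$, the set $L$ is the graph of a Poisson bivector $\Lambda$, and
\begin{equation}\label{Lambda0}
\Lambda|_{p=0}=\psi_i\wedge\partial_{p_i}+\pi_h.
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho$ is a submersion, $L$ is a subbundle of rank $\dim(C\times\g^*)$. It is isotropic because $\omega$ and $\pi_{red}$ are skew. At $p=0$ we have $\omega=dp_i\wedge\theta^i$, so there $L$ contains
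$$-\psi_i+dp_i,\qquad \partial_{p_i}+\theta^i,\qquad \pi_h^\sharp(\rho^*\alpha)+\rho^*\alpha.$$
The covector parts of these elements span the cotangent space. Hence, near $p=0$, $L$ is the graph of a bivector $\Lambda$ satisfying \eqref{Lambda0}.

The bundle $L$ is spanned by the sections $e(X,f)\coloneqq X+\iota_X\omega+d\rho^*f$, where $f\in C^\infty(C_{red})$ and $X$ is $\rho$-related to $\pi_{red}^\sharp df$. Since $d\omega=0$,
$$[\![e(X,f),e(X',f')]\!]=[X,X']+\iota_{[X,X']}\omega+d\rho^*\{f,f'\}_{\pi_{red}}.$$
As $\pi_{red}$ is Poisson, this is again a section of the same kind. By (C), $\Lambda$ is Poisson.
\end{proof}

\subsection{The derived brackets}

\begin{proposition}\label{level}
The algebra $\cK_C$ has a homotopy Poisson structure $(\ell_k)$ with $\ell_1=\partial_C$ and $\ell_2(q^*f,q^*g)=q^*\{f,g\}_{\pi_{red}}$.
\end{proposition}

\begin{proof}
Embed $\cK_C$ in $\X^\bullet(Y)$ by $c^i\mapsto\partial_{p_i}$. The coefficients do not depend on $p$, so the Schouten bracket vanishes on the image. Let $P:\X^\bullet(Y)\to\cK_C$ be the algebra morphism that sets $p=0$ and kills $TC$. Its kernel is the ideal generated by the $p_i$ and by $\X(C)$. The span of these generators is closed under the bracket, hence so is $\ker P$. Moreover $P\Lambda=0$ by \eqref{Lambda0}. Thus (V) gives an $L_\infty$-structure $(\ell_k)$. Since $P$ is multiplicative, $\ell_k$ is a derivation in its last argument, and by skew-symmetry in every argument.

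For $f,g\in C^\infty(C)$, equation \eqref{Lambda0} gives $\ell_2(f,g)=\pi_h(df,dg)$ and $\ell_1f=\psi_i(f)c^i=\partial_Cf$. The derivations $\ell_1$ and $\partial_C$ square to zero, so they also agree on the elements $\partial_Cf$. Since the $\psi_i$ are pointwise independent, these elements and the functions generate $\cK_C$ locally. Therefore $\ell_1=\partial_C$.
\end{proof}

\section{The BRST complex near the level set}\label{sec:split}

We now compare $\cK$ with $\cK_C$. No Poisson structure is involved in this section.

\subsection{An Euler operator}
Let $\tau$ be a smooth retraction of a neighborhood of $C$ onto $C$. Since $J$ is a submersion along $C$, the map $(\tau,J)$ identifies an open neighborhood $U_0$ of $C$ in $M$ with an open neighborhood of $C\times\{0\}$ in $C\times\h^*$. Choose a neighborhood $U_1\subset U_0$ of $C$ that is closed in $M$, and a smooth function $\varepsilon>0$ on $C$ such that
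$$U\coloneqq\{(x,v)\in C\times\h^*:|v|<\varepsilon(x)\}\subset U_1.$$
On $U$ put $y_\mu\coloneqq J_\mu/\varepsilon$ and $\beta_\mu\coloneqq b_\mu/\varepsilon$. With $\bB$ the open unit ball, we then have
$$U=C\times\bB,\qquad \cK_U=C^\infty(C\times\bB)[c,\beta],\qquad \delta=y_\mu\frac{\partial}{\partial\beta_\mu}.$$
We regard $\cK_C$ as the subalgebra of elements independent of $y$ and $\beta$. The map $r$ is evaluation at $y=\beta=0$.

The set $\Sigma\coloneqq\{|y|\leq1/2\}$ is closed in $U_1$, hence in $M$. Fix a smooth function $\chi=\chi(y)$ supported in $\Sigma$ and equal to $1$ near $y=0$.

Consider the derivations of $\cK_U$ given by
$$\sigma\coloneqq\beta_\mu\frac{\partial}{\partial y_\mu},\qquad E\coloneqq\partial\sigma+\sigma\partial.$$
The operator $E$ commutes with $\partial$. It takes values in $\cI_U$, because $\sigma$ does and $\partial$ preserves $\cI_U$.

\begin{lemma}\label{euler}
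The map $E:\cI_U\to\cI_U$ is bijective. The same holds over $V\times\bB$ for every open $V\subset C$.
\end{lemma}

\begin{proof}
Write $E=E_0+R$, where
$$E_0=\delta\sigma+\sigma\delta=y_\mu\frac{\partial}{\partial y_\mu}+\beta_\mu\frac{\partial}{\partial\beta_\mu},\qquad R=\gamma\sigma+\sigma\gamma.$$
On $\cI_U$, the Euler operator $E_0$ has the inverse
$$a\longmapsto\int_0^1a(x,c,ty,t\beta)\,\frac{dt}{t};$$
the integrand is smooth because $a$ vanishes at $y=\beta=0$. The operator $E_0^{-1}R$ on $\cI_U$ raises the ghost number, so it is nilpotent. Hence $E=E_0(1+E_0^{-1}R)$ is invertible.
\end{proof}

\subsection{The splitting}
Let $\partial_C$ act on $\cK_U$ with $y$ and $\beta$ treated as constants, and let $\partial_0\coloneqq\partial_C+\delta$ be the product differential.

\begin{proposition}\label{split}
There is an automorphism $\Phi$ of the graded algebra $\cK_U$ with $\partial\Phi=\Phi\partial_0$ and $r\Phi=r$. Both $\Phi$ and $\Phi^{-1}$ are differential operators.
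\end{proposition}

\begin{proof}
By Lemma \ref{euler}, for each $a\in\cK_C$ there is exactly one $\hat a\in\cK_U$ with $r\hat a=a$ and $E\hat a=0$, namely $\hat a=a-E^{-1}Ra$. The same is true over a chart of $C$, with coordinates $x$. We claim that
\begin{equation}\label{hat}
\hat a=a(\hat x,c),\qquad \widehat{\partial_Ca}=\partial\hat a.
\end{equation}
Here $\hat x-x$ has degree zero and positive ghost number, so the substitution is defined by a finite Taylor expansion. In each equation the two sides have the same image under $r$. The right-hand sides are killed by $E$: the first by the chain rule and $Ec^i=0$, the second because $E\partial=\partial E$. So \eqref{hat} follows from uniqueness.

The elements $\partial\beta_\mu-y_\mu=\gamma\beta_\mu$ also have degree zero and positive ghost number. We can therefore define an algebra morphism by the substitution
$$\Phi:\ a(x,c,y,\beta)\longmapsto a(\hat x,c,\partial\beta,\beta).$$
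It does not depend on the chart, by the first equation in \eqref{hat} applied to the transition functions. The differential operator $1-\Phi$ raises the ghost number, so $\Phi$ is inverted by the finite sum $\sum_{n\geq0}(1-\Phi)^n$. We have $r\Phi=r$, since $\hat x-x$ and $\gamma\beta_\mu$ lie in $\cI_U$.

By the chain rule, it is enough to check $\partial\Phi=\Phi\partial_0$ on the coordinates. On $x$ and $c$ it is the second equation in \eqref{hat}. On $\beta_\mu$ both sides give $\partial\beta_\mu$, and on $y_\mu$ both give zero.
\end{proof}

\subsection{BRST cohomology}

\begin{proposition}\label{qis}
The map $r:\cK\to\cK_C$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We must show that $\cI$ is acyclic. Let $a\in\cI$ be closed. On $U$ we have $a=\partial e$, with $e\coloneqq\sigma E^{-1}a\in\cI_U$. Then $\chi e\in\cI$, and the cocycle $a'\coloneqq a-\partial(\chi e)$ vanishes near $C$.

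On $M\setminus C$ put $w\coloneqq J_\mu b_\mu/|J|^2$. The element $\partial w=1+\gamma w$ is closed and invertible, so $a'=\partial\big(w(\partial w)^{-1}a'\big)$ there. This primitive vanishes near $C$, so it extends by zero to an element of $\cI$.
\end{proof}

\section{The homotopy structure on the BRST complex}

We first complete the proof, and then describe the brackets that it produces.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Let the brackets $\ell_k$, $k\geq2$, of Proposition \ref{level} act on $\cK_U$ with $y$ and $\beta$ treated as graded constants. Then $(\partial_0,\ell_2,\ell_3,\dots)$ is a homotopy Poisson structure on $\cK_U$. Indeed, it is the extension of scalars of $\cK_C$ by the differential graded algebra $(C^\infty(\bB)[\beta],\delta)$. (The relations are identities between multidifferential operators, so they pass from the algebraic tensor product to $\cK_U$.)

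All these operations, including $\partial_0$, are linear over the functions of $y$. If we replace each $\ell_k$ by $\chi^{k-1}\ell_k$, every term \eqref{Linf} of the $n$-th relation is therefore multiplied by the same factor $\chi^{n-1}$, and the relations continue to hold. Conjugating by the automorphism of Proposition \ref{split}, we find that $\partial$ and the brackets
\begin{equation}\label{brackets}
\{a_1,\dots,a_k\}_k\coloneqq\Phi\Big(\chi^{k-1}\,\ell_k(\Phi^{-1}a_1,\dots,\Phi^{-1}a_k)\Big),\qquad k\geq2,
\end{equation}
form a homotopy Poisson structure on $\cK_U$.

The brackets \eqref{brackets} are supported in $\Sigma$, which is closed in $M$, so they extend by zero to $\cK$. The $L_\infty$-relations hold on $U$, and on $M\setminus\Sigma$ they reduce to $\partial^2=0$. Thus $\cK$ is a homotopy Poisson algebra with differential $\partial$.

Since $r\Phi=r$ and $\chi(0)=1$, we have
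\begin{equation}\label{strict}
r\{a_1,\dots,a_k\}_k=\ell_k(ra_1,\dots,ra_k).
\end{equation}
By Proposition \ref{qis}, $r$ therefore induces an isomorphism of Poisson algebras from $H^0_\partial(\cK)$ to $H^0(\cK_C)$. By \eqref{H0} and Proposition \ref{level}, the latter is $(C^\infty(C_{red}),\{\cdot,\cdot\}_{\pi_{red}})$. \qed

\begin{remark}
We used the Jacobi identity only for $\pi_{red}$. For regular $(\psi,J)$, the proof thus applies unchanged to the reducible weak Poisson structures of \cite{LS,Carvalho}, and in particular to the quasi-Poisson examples treated in \cite{Carvalho}. For quasi-Poisson manifolds whose action need not be free, see the recursive construction in \cite{Merkulov}.
\end{remark}

\subsection{The brackets in terms of the curvature}\label{sec:formula}
Let $F$ be the curvature of the connection, and put $F_p^\flat(X)\coloneqq\iota_X\langle p,F\rangle$. The structure equation gives
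$$\omega=\Big(dp_i\wedge\theta^i-\tfrac12\langle p,[u_i,u_j]\rangle\,\theta^i\wedge\theta^j\Big)+\langle p,F\rangle,$$
which is the sum of a vertical and a horizontal form for $\rho$. Accordingly, \eqref{L} splits into two blocks. The vertical block is the graph of the first summand. The horizontal block consists of the elements $\pi_h^\sharp\alpha+(1+F_p^\flat\pi_h^\sharp)\alpha$, with $\alpha\in\rho^*T^*C_{red}$. Solving for the vector parts gives, near $p=0$,
$$\Lambda=\psi_i\wedge\partial_{p_i}-\tfrac12\langle p,[u_i,u_j]\rangle\,\partial_{p_i}\wedge\partial_{p_j}+\sum_{k\geq2}\Lambda_k,\qquad \Lambda_k^\sharp=\pi_h^\sharp\big(-F_p^\flat\pi_h^\sharp\big)^{k-2}.$$

Give weight one to the $p_i$ and to the vector fields on $C$, and weight zero to $\cK_C$. The first two terms of $\Lambda$ have weight one, and $\Lambda_k$ has weight $k$. Taking the bracket with an element of $\cK_C$ lowers the weight by one, and $P$ selects weight zero. So for $k\geq2$ the operation $\ell_k$ is the derived bracket of $\Lambda_k$ alone. In particular, \emph{if $C\to C_{red}$ has a flat connection, then the structure in Theorem \ref{main} can be chosen to be that of a differential graded Poisson algebra.}

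\subsection{Comparison with the extended BRST charge}\label{sec:compare}
The binary bracket constructed in \cite{Carvalho} has $\pi$ as its leading term on all of $M$. This is not part of the theorem, but one gauge transformation achieves it.

\begin{proposition}
The structure in Theorem \ref{main} can be chosen so that $\{f,g\}_2=\{f,g\}_\pi$ modulo ghosts and antighosts, for all $f,g\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Let $\pi'\in\X^2(M)$ be the bivector obtained from the binary bracket \eqref{brackets} of two functions by setting $c=b=0$. By \eqref{red} and \eqref{strict}, $\pi$ and $\pi'$ agree along $C$ on pairs of functions with invariant restriction to $C$. The differentials of such functions span $\operatorname{Ann}\cD\subset T^*M|_C$, so $(\pi-\pi')|_C$ is a section of $\cD\wedge TM|_C$. Hadamard's lemma and a partition of unity now give
$$\pi-\pi'=\psi_i\wedge Z^i+J_\mu W^\mu,\qquad Z^i\in\X(M),\quad W^\mu\in\X^2(M).$$

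We use the standard description of multiderivations of $\cK$ as elements of $\X^\bullet(M)[c,b,p,\eta]$, where $p_i$ and $\eta^\mu$ are conjugate to $c^i$ and $b_\mu$ and have degrees $0$ and $2$ (see \cite{CF}). Our structure is then a series $S=S_1+S_2+\cdots$ of degree two with $[S,S]=0$, where $S_k$ has arity $k$. Here $S_1=\pm c^i\psi_i\pm J_\mu\eta^\mu$, up to terms cubic in $c,b,p,\eta$.

Put $T\coloneqq\pm p_iZ^i\pm b_\mu W^\mu$. It has degree one and arity two, so $[T,\cdot]$ is a degree zero derivation of the bracket that raises the arity by one. Hence $S'\coloneqq e^{[T,\cdot]}S$ is well defined and satisfies
$$[S',S']=0,\qquad S'_1=S_1,\qquad S'_2=S_2+[T,S_1].$$
The correction $[T,S_1]$ sends pairs of cocycles to coboundaries, so the bracket on cohomology does not change. Modulo $c,b,p,\eta$, it equals $\pm\psi_i\wedge Z^i\pm J_\mu W^\mu$. The two signs in $T$ are independent, and we choose them so that the correction adds $\pi-\pi'$ to the leading term of the binary bracket.
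\end{proof}

The series $S'$ has the properties that define the extended BRST charge of \cite{Carvalho}. It solves the master equation, its first term is the BRST charge, and its second term is a cocycle extending $\pi$.

\end{document}
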